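\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\vs}{\varsigma}
\newcommand{\av}[1]{\langle #1\rangle}
\def\a{\alpha}\def\d{\delta}\def\g{\gamma}\def\p{\partial}
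\def\sL{\mathscr L}\def\sK{\mathscr K}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cV{\mathcal V}\def\cW{\mathcal W}
\allowdisplaybreaks

\begin{document}

\title[The exit problem in the Smoluchowski--Kramers approximation]
{Complete asymptotics for the exit problem in the Smoluchowski--Kramers approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exit of a Langevin particle of small mass $\eps$ from a smooth bounded domain of $\R^d$. The friction is state dependent and may be non-symmetric, the noise is multiplicative, and the domain need not be convex. We prove that the joint law of the exit time, position and velocity has a complete asymptotic expansion in powers of $\sqrt\eps$. The expansion is uniform up to the boundary, grazing velocities included. Thus the Knudsen layer expansion of the Kramers equation with an absorbing wall is valid to every order in a weighted supremum norm. The first-passage density and the exponential exit rate have complete expansions as well. The first correction amounts to displacing the wall by $\sqrt\eps$ times a Milne length, and it reduces the total variation error of the overdamped exit time from order $\sqrt\eps$ to order $\eps$. The displacement is outward for scalar friction. We show that a strong magnetic field makes it inward.
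\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the exit problem}

The Smoluchowski--Kramers approximation replaces the Langevin equation
\[
\eps\ddot X^\eps_t=F(X^\eps_t)-\g(X^\eps_t)\dot X^\eps_t+\sigma(X^\eps_t)\dot W_t
\]
by a first-order equation when the mass $\eps$ is small. In terms of the rescaled velocity $V^\eps=\sqrt\eps\,\dot X^\eps$, the dynamics is
\begin{equation}\label{eq:xv}
\dif X^\eps_t=\frac{V^\eps_t}{\sqrt\eps}\,\dif t,\qquad
\dif V^\eps_t=\Big(\frac{F(X^\eps_t)}{\sqrt\eps}-\frac{\g(X^\eps_t)V^\eps_t}{\eps}\Big)\dif t+\frac{\sigma(X^\eps_t)}{\sqrt\eps}\,\dif W_t,
\end{equation}
and we write $(X^\eps_0,V^\eps_0)=(x,v)$. It is known \cite{F,HMVW} that $X^\eps$ converges to the solution of
\begin{equation}\label{eq:od}
\dif\bar X_t=B(\bar X_t)\dif t+a(\bar X_t)\dif W_t,\qquad
a=\g^{-1}\sigma,\quad B_i=(\g^{-1}F)_i+\sum_{j,k}\p_j(\g^{-1})_{ik}M_{kj},
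\end{equation}
where $\g M+M\g^*=\sigma\sigma^*$.

Li, Xie, Yang and Zhang \cite{LXYZ} recently identified the error at a fixed time. They split $(\bar X_t-X^\eps_t)/\sqrt\eps$ into a slow part and the fast term $\g^{-1}(X^\eps_t)V^\eps_t$. The fast term becomes conditionally Gaussian, with mean zero and covariance $N=\g^{-1}M\g^{-*}$. Exit-time statistics are among the motivations given there, and indeed reaction rates and capture probabilities are defined through the exit time
\[
\tau^\eps:=\inf\{t>0:X^\eps_t\notin D\}
\]
from a domain $D$. A fixed-time theorem does not determine the error in such quantities. At time $\tau^\eps$ the velocity points out of $D$, so it is not in Gaussian equilibrium. Its law is produced by a boundary layer of width $\sqrt\eps$.

The first-passage problem for a Brownian particle with inertia goes back to Wang and Uhlenbeck \cite{WU}. On a half-line with constant coefficients, Beals and Protopopescu \cite{BP} proved half-range completeness. Marshall and Watson \cite{MW} and Hagan, Doering and Levermore \cite{HDL} computed the layer and found the extrapolation length $-\zeta(1/2)$. More general situations have been studied by formal and numerical methods, see \cite{WT,K}. The rigorous small-mass results in bounded domains that we know of concern one space dimension or the leading order \cite{DM,Z,R}. In particular, Ramil \cite{R} proves, for constant scalar friction, that the principal eigenvalue converges, without a rate.

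In several dimensions there is a real obstacle. Solutions are singular where the velocity is tangent to the wall; their optimal kinetic H\"older exponent there is $1/2$ \cite{KW}. Each further term of a boundary layer expansion differentiates the preceding ones. For neutron transport this breaks the classical construction of \cite{BLP}: Wu and Guo \cite{WG} showed that, already in a disk, the flat layer can leave an error of order one in the supremum norm. For \eqref{eq:xv} there is a second difficulty. With matrix friction the normal and tangential velocities are coupled, and the explicit one-dimensional solution no longer applies.

\subsection{The boundary layer and the displaced wall}

We prove that for Langevin dynamics the expansion holds to all orders, in every smooth bounded domain. For a smooth test function $g$,
\[
\E_{x,v}\,g(\tau^\eps,X^\eps_{\tau^\eps},V^\eps_{\tau^\eps})\sim\sum_{k\ge0}\eps^{k/2}\Big[u_k(0,x,v)+b_k\Big(0,x,\frac{\rho(x)}{\sqrt\eps},v\Big)\Big]
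\]
uniformly in $x\in D$, where $\rho$ is a distance to $\p D$. The profiles $u_k,b_k$ do not depend on $\eps$. They are computed from overdamped Dirichlet problems and flat half-space problems. We draw the following conclusions.

\begin{enumerate}[{\it (i)}]
\item The density of $\tau^\eps$ has a complete expansion in $L^1\cap L^\infty$. The decay rate of the survival probability also has a complete expansion.
\item At the exit time the fast term of \cite{LXYZ} acquires a mean $\mm(y)$, which depends on the exit point $y$. Moving the wall by $\sqrt\eps\,\mm$ makes the overdamped exit time accurate to $O(\eps)$ in total variation.
\item For scalar friction, inertia delays the exit at order $\sqrt\eps$. In a strong magnetic field it advances the exit.
\end{enumerate}

The proof rests on two observations. First, the distance $\rho$ and a frame for the velocity can be chosen so that the diffusion and the normal transport have exactly constant coefficients. Curvature and variable coefficients then contribute only first-order derivatives, none of them in the stretched distance $\eta=\rho/\sqrt\eps$. Second, the velocity gradient of a half-space solution is $O(\eta^{-1/2})$, while the half-space problem accepts sources as singular as $\eta^{-3/5}$. Hence the construction can be iterated without loss. The gap between the two exponents also provides a barrier for the remainder.

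Several ingredients have precedents. The interior expansion is the classical one, see \cite{IK}. Treating a half-space problem through the ergodicity of exit velocities goes back to \cite{BLP}, and our contraction argument is of Harris type \cite{HM}. Rotating the velocity so that curvature appears as a force is familiar in kinetic theory, see \cite{WG}. The displaced wall is analogous to the overshoot corrections of Siegmund \cite{S} and Gobet and Menozzi \cite{GM} for random walks and Euler schemes.

\subsection{Notation and organization}

We write $\d=\sqrt\eps$, and $A^*$ for the transpose of $A$. The outward unit normal is $\nn$, and $\bar\tau$ is the exit time of $\bar X$ from $D$. The average of $h(x,\cdot)$ under $\mathcal N(0,M(x))$ is $\av h$. The generator of \eqref{eq:od} is $\bar\sL$. That of \eqref{eq:xv} is $\sL^\eps=\d^{-2}\sL_0+\d^{-1}\sL_1$, where
\[
\sL_0=\tfrac12\sigma\sigma^*:\nabla_v^2-\g v\cdot\nabla_v,\qquad \sL_1=v\cdot\nabla_x+F\cdot\nabla_v.
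\]
A smooth function of $t\ge0$, of a position in a compact set, and of $v\in\R^d$ is \emph{tempered} if each of its derivatives is $O(\e^{\theta(t+|v|^2)})$ for every $\theta>0$.

Besides standard elliptic theory, we use two classical results.
\begin{itemize}
\item[(H)] \emph{Hypoellipticity} \cite{H}. Let $L=\sum X_j^2+X_0$ satisfy the bracket condition. If $Lu$ is smooth, so is the distribution $u$. Each $C^k$ norm of $u$ on a compact set is controlled by the $L^2$ norm of $u$ and a $C^{k'}$ norm of $Lu$ on a neighborhood. The constants are uniform over families with coefficients bounded in $C^\infty$ that satisfy the bracket condition uniformly.
\item[(S)] \emph{Parabolic Schauder estimates}, in the interior and at the boundary \cite{L}. Since $\bar\tau$ has an exponential moment, they imply the following. For tempered $f,g$, the problem $(\p_t+\bar\sL)u=-f$ in $[0,\infty)\times D$, $u=g$ on $[0,\infty)\times\p D$, has a unique tempered solution, given by the Feynman--Kac formula.
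\end{itemize}

Section~\ref{sec:res} contains the statements. Section~\ref{sec:half} solves the half-space problem. Section~\ref{sec:con} builds the expansion and the barrier. Section~\ref{sec:hf} bounds the characteristic function of $\tau^\eps$ at high frequencies. The theorems are proved in Section~\ref{sec:pf}.

\section{Assumptions and main results}\label{sec:res}

The following conditions are in force from now on.

\smallskip\noindent
{\bf(A1)} $F,\g,\sigma\in C_b^\infty$, and for some $c>0$ we have $\xi\cdot\g(x)\xi\ge c|\xi|^2$ and $|\sigma^*(x)\xi|\ge c|\xi|$ for all $x,\xi\in\R^d$. Here $\g$ and $\sigma$ are $d\times d$ matrices.

\smallskip\noindent
{\bf(A2)} $D\subset\R^d$ is bounded, open and connected, with $C^\infty$ boundary.

\smallskip
Let $\rho(x)$ be the distance from $x\in\bar D$ to $\p D$ in the Riemannian metric $(\sigma\sigma^*)^{-1}$.

\subsection{The exit velocity and the extrapolation length}

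Fix $y\in\p D$. Let $V^y$ solve $\dif V^y_s=-\g(y)V^y_s\dif s+\sigma(y)\dif W_s$, and let $T_r$ be the first time at which $\int_0^s\nn(y)\cdot V^y_{s'}\dif s'$ equals $r$. We set
\begin{equation}\label{eq:defm}
\pi_y:=\lim_{r\to\infty}\operatorname{Law}(V^y_{T_r}),\qquad
\mm(y):=\g^{-1}(y)\int v\,\pi_y(\dif v),\qquad \ell(y):=\nn(y)\cdot\mm(y).
\end{equation}

\begin{proposition}\label{prop:ell}
{\rm(i)} The limit in \eqref{eq:defm} exists in total variation and does not depend on $V_0^y$. It has a Gaussian moment, and $\mm$ is smooth on $\p D$.

{\rm(ii)} If $\nn(y)$ is an eigenvector of $\g^*(y)$, then $\ell=\ell_*\sqrt{\nn\cdot N\nn}$ at $y$. Here $\ell_*$ is the value of $\ell$ for $d=1$, $\g=1$, $\sigma=\sqrt2$.

{\rm(iii)} Let $d=2$, $\sigma(y)=I$ and $\g(y)=I+\fb J$, where $J$ is the rotation by $\pi/2$. There are absolute constants $c,\fb_0>0$ such that $\ell(y)\le-c/|\fb|$ whenever $|\fb|\ge\fb_0$.
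\end{proposition}

The number $\ell_*$ is the classical Milne length of the Kramers equation. Its value $\ell_*=-\zeta(1/2)=1.4603\ldots$ is quoted from \cite{MW,HDL} and is not needed in the proofs below.

\subsection{Main theorems}

For tempered functions $f(t,x)$ and $g(t,y,v)$, with $x\in\bar D$ and $y\in\p D$, put
\[
u^\eps(x,v):=\E_{x,v}\Big[g(\tau^\eps,X^\eps_{\tau^\eps},V^\eps_{\tau^\eps})+\int_0^{\tau^\eps}f(t,X^\eps_t)\dif t\Big].
\]

\begin{theorem}[Complete expansion]\label{thm:main}
There are tempered functions $u_k(t,x,v)$, polynomial in $v$, and functions $b_k(t,x,\eta,v)$, all independent of $\eps$ and linear in $(f,g)$, with the following property. For every $n\ge0$ and $\theta>0$ there exist $C,\kappa,\eps_0>0$ such that $|b_k|\le C\e^{-\kappa\eta+\theta(t+|v|^2)}$ for $k\le n$, and
\begin{equation}\label{eq:main}
\Big|u^\eps(x,v)-\sum_{k=0}^n\eps^{k/2}\Big[u_k(0,x,v)+b_k\Big(0,x,\frac{\rho(x)}{\sqrt\eps},v\Big)\Big]\Big|\le C\eps^{(n+1)/2}\e^{\theta|v|^2}
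\end{equation}
for all $(x,v)\in D\times\R^d$ and $\eps\le\eps_0$. The leading term is
\begin{equation}\label{eq:u0}
u_0(0,x,v)=\E_x\Big[\int g(\bar\tau,\bar X_{\bar\tau},v')\,\pi_{\bar X_{\bar\tau}}(\dif v')+\int_0^{\bar\tau}f(t,\bar X_t)\dif t\Big].
\end{equation}
The numbers $\kappa,\eps_0$ do not depend on $f,g$. For $f,g\in C_b^\infty$ one may take $C=C'(\|f\|_{C_b^m}+\|g\|_{C_b^m})$, with $C',m$ independent of $f,g$.
\end{theorem}

In the next three statements, $(x,v)$ ranges over a compact set $\cA\subset D\times\R^d$ and $\eps$ is sufficiently small. The constants are uniform on $\cA$. This covers a fixed physical velocity $\dot X^\eps_0$, for which $v=O(\sqrt\eps)$.

\begin{theorem}[First-passage density]\label{thm:den}
The exit time $\tau^\eps$ has a density $\fp^\eps$. There are functions $\fp_k\in L^1\cap L^\infty(0,\infty)$, depending on $(x,v)$ but not on $\eps$, such that $\fp_0$ is the density of $\bar\tau$ and, for every $n$,
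\[
\Big\|\fp^\eps-\sum_{k=0}^n\eps^{k/2}\fp_k\Big\|_{L^1\cap L^\infty}\le C_n\,\eps^{(n+1)/2}.
\]
\end{theorem}

Let $\lambda_0$ be the principal Dirichlet eigenvalue of $-\bar\sL$ in $D$. Let $\psi,\psi^*>0$ be the principal eigenfunctions of $\bar\sL$ and of its adjoint, with $\int_D\psi\psi^*=1$.

\begin{theorem}[Exit rate]\label{thm:rate}
There are real numbers $\lambda_1,\lambda_2,\dots$ such that, for every $n$, the lower and upper limits of $-t^{-1}\log\PP_{x,v}(\tau^\eps>t)$ as $t\to\infty$ both equal
\[
\sum_{k=0}^n\lambda_k\eps^{k/2}+O(\eps^{(n+1)/2}).
\]
The first correction is $\lambda_1=-\frac12\int_{\p D}\ell\,|a^*\nn|^2\,\p_\nn\psi\,\p_\nn\psi^*\,\dif S$.
\end{theorem}

Extend $\mm$ to a smooth compactly supported vector field. For small $\eps$, the map $\Xi^\eps=\mathrm{id}+\sqrt\eps\,\mm$ is a diffeomorphism. Let $\hat X$ solve \eqref{eq:od} with $\hat X_0=x+\sqrt\eps\,\g^{-1}(x)v$, and let $\hat\tau^\eps$ be its exit time from $D^\eps:=\Xi^\eps(D)$.

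\begin{corollary}[Displaced wall]\label{cor:shift}
For every tempered $g(t,y)$,
\[
\big|\E g(\tau^\eps,X^\eps_{\tau^\eps})-\E g\big(\hat\tau^\eps,(\Xi^\eps)^{-1}(\hat X_{\hat\tau^\eps})\big)\big|\le C_g\,\eps.
\]
Moreover, $\|\operatorname{Law}(\tau^\eps)-\operatorname{Law}(\hat\tau^\eps)\|_{\rm TV}\le C\eps$.
\end{corollary}

\begin{remark}[Size and sign of the correction]
Let $T(x)=\E_x\bar\tau$. Theorem~\ref{thm:main} with $f=1$, $g=0$ and formula \eqref{eq:u1} below give
\[
\E_{x,0}\tau^\eps=T(x)+\sqrt\eps\;\E_x\big[(\ell\,|\nabla T|)(\bar X_{\bar\tau})\big]+O(\eps).
\]
By Hopf's lemma, $|\nabla T|>0$ on $\p D$. So the correction is positive for scalar friction, and negative if Proposition~\ref{prop:ell}(iii) applies along $\p D$. In both cases the total variation distance between $\tau^\eps$ and $\bar\tau$ is of exact order $\sqrt\eps$. Otherwise $\fp_1=0$, and the exponential tails \eqref{eq:tail} would make the means agree up to $O(\eps|\log\eps|)$.
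\end{remark}

\begin{remark}[Scope]
The series are asymptotic, and we do not claim that they converge. The exit position and velocity are tested against smooth functions. Total variation bounds are obtained for the exit time.
\end{remark}

\section{The half-space problem}\label{sec:half}

Let $G$ range over a compact set of real $d\times d$ matrices whose eigenvalues have positive real parts. Constants are uniform in $G$. Consider the process $Z=(\eta,P)$ in $\R\times\R^d$ given by
\begin{equation}\label{eq:Z}
\dif\eta_s=(P_s)_1\,\dif s,\qquad \dif P_s=-GP_s\,\dif s+\dif W_s.
\end{equation}
Its semigroup is $\cP_s$ and its generator is $\cM=p_1\p_\eta+\frac12\Delta_p-Gp\cdot\nabla_p$. With $q=G^{-*}e_1$,
\begin{equation}\label{eq:mart}
\dif(\eta_s+q\cdot P_s)=q\cdot\dif W_s.
\end{equation}
Put $\HH=(0,\infty)\times\R^d$ and $\p_-\HH=\{\eta=0,\ p_1\le0\}$. Let $\vs$ be the exit time from $\HH$. Along the integers, almost surely $|P_k|=o(\sqrt k)$ and $\liminf q\cdot W_k/\sqrt k=-\infty$. Hence $\vs<\infty$, and clearly $Z_\vs\in\p_-\HH$. We shall solve
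\begin{equation}\label{eq:milne}
\cM U=-S\ \text{ in }\HH,\qquad U=g\ \text{ on }\p_-\HH
\end{equation}
by the formula
\[
U(\eta,p)=\cG(g,S)(\eta,p):=\E_{\eta,p}\Big[g(P_\vs)+\int_0^\vs S(Z_s)\dif s\Big].
\]
The estimates use the weights $w_\beta^{\kappa,\theta}(\eta,p):=(1+|\eta|^{-\beta})\,\e^{-\kappa\eta+\theta|p|^2}$.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:gauss}
For every $\theta>0$ there are $\theta',C>0$ such that, for $\kappa,s\in(0,1]$,
\begin{align}
\cP_sw_{3/5}^{\kappa,\theta'}&\le Cs^{-9/10}w_0^{\kappa,\theta},\label{eq:g1}\\
|\nabla_p\cP_sh|&\le Cs^{-1/2}\e^{\theta|p|^2}\quad\text{if }|h|\le\e^{\theta'|p|^2}.\label{eq:g2}
\end{align}
For all sufficiently large $T$ we also have $|\nabla_p\cP_Th|\le CT^{-1/2}\|h\|_\infty$.
\end{lemma}

\begin{proof}
The vector $Z_s$ is Gaussian, with a mean of the form $(\eta,0)+A_sp$ and a covariance $\Sigma_s$. Let $\Lambda_s=\operatorname{diag}(s^{3/2},s^{1/2}I)$. By scaling, $\Lambda_s^{-1}\Sigma_s\Lambda_s^{-1}$ is the covariance at time one for the matrix $sG$. Kalman's rank condition holds for every matrix, including zero. So this covariance is bounded and uniformly positive definite for $s\le1$.

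In particular $\operatorname{Var}\eta_s\ge cs^3$, whence $(\E|\eta_s|^{-9/10})^{2/3}\le Cs^{-9/10}$. For small $\theta'$,
\[
\big(\E\,\e^{-3\kappa\eta_s+3\theta'|P_s|^2}\big)^{1/3}\le C\e^{-\kappa\eta+C|p|+C\theta'|p|^2}.
\]
H\"older's inequality gives \eqref{eq:g1}.

Differentiating the Gaussian density gives $|\nabla_p\cP_sh|\le|\Sigma_s^{-1/2}A_s|\,(\cP_sh^2)^{1/2}$. For $s\le1$ we have $|\Sigma_s^{-1/2}A_s|\le C|\Lambda_s^{-1}A_s|\le Cs^{-1/2}$, which proves \eqref{eq:g2}.

For large $T$, use the coordinates $(\eta+q\cdot p,p)$. By \eqref{eq:mart}, the first diagonal entry of the covariance is $|q|^2T$. The off-diagonal block is bounded and the velocity block is at least $cI$. So the covariance is at least $c\operatorname{diag}(T,I)$, while $A_Tp=(q\cdot p,\e^{-TG}p)$. The last claim follows.
\end{proof}

Let $H>0$ solve $G^*H+HG=I$, and put $\cW(p)=\exp(\vartheta\,p\cdot Hp)$.

\begin{lemma}\label{lem:lyap}
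For every small $\vartheta>0$ and every $\kappa\in(0,1]$ there is $C_0$ such that, on $\HH$,
\begin{equation}\label{eq:lyap}
\E_{\eta,p}\Big[\cW(P_\vs)+\int_0^\vs\e^{-\kappa\eta_s}\cW(P_s)\dif s\Big]\le2\e^{-\kappa\eta}\cW(p)+C_0.
\end{equation}
\end{lemma}

\begin{proof}
For small $\vartheta$,
\begin{equation}\label{eq:MW}
\cM(\e^{-\kappa\eta}\cW)=\e^{-\kappa\eta}\cW\big(-\kappa p_1+\vartheta\operatorname{Tr}H+2\vartheta^2|Hp|^2-\vartheta|p|^2\big)\le\e^{-\kappa\eta}(C-\cW).
\end{equation}
By \eqref{eq:mart}, $\cM\e^{-\kappa(\eta+q\cdot p)}=\frac12\kappa^2|q|^2\e^{-\kappa(\eta+q\cdot p)}$. Set $h=\e^{-\kappa\eta}(\cW-C_1\e^{-\kappa q\cdot p})+C_2$. The set where $\cW\le2C$ is bounded, so for large $C_1$ we have $\cM h\le-\frac12\e^{-\kappa\eta}\cW$. For large $C_2$ we then have $h\ge\frac12\e^{-\kappa\eta}\cW$ on $\{\eta\ge0\}$. It\^o's formula and Fatou's lemma give \eqref{eq:lyap} with $C_0=2C_2$.
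\end{proof}

\subsection{Singular sources and dependence on parameters}

\begin{proposition}\label{prop:milne}
For every $\theta>0$ there is $\theta'>0$, and for every $\kappa\in(0,1]$ there are then $C,\kappa'>0$, with the following property. Let $g$ be continuous and $S$ smooth in $\HH$, with $|g|\le\e^{\theta'|p|^2}$ and $|S|\le w_{3/5}^{\kappa,\theta'}$. Then $U=\cG(g,S)$ is smooth in $\HH$, extends continuously to $\p_-\HH$, and solves \eqref{eq:milne}. There is a number $U_\infty$ such that
\begin{equation}\label{eq:mest}
|U_\infty|\le C,\qquad|U-U_\infty|\le Cw_0^{\kappa',\theta},\qquad|\nabla_pU|\le Cw_{1/2}^{\kappa',\theta}.
\end{equation}
Any solution with the same regularity that is $O(\e^{\theta''|p|^2})$ for all $\theta''>0$ equals $U$.
\end{proposition}

\begin{proof}
Let $\theta_1\le\theta$ be a small exponent for which \eqref{eq:g2} holds with $\theta'=\theta_1$. Fix $\vartheta$ so that $(1+|p|)\cW\le C\e^{\theta_1|p|^2}$. Then fix $\theta'$ so that $\e^{2\theta'|p|^2}\le\cW$ and, by \eqref{eq:g1}, $w:=w_{3/5}^{\kappa,\theta'}$ satisfies $\cP_sw\le Cs^{-9/10}\e^{-\kappa\eta}\cW$.

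\smallskip\noindent\emph{Step 1: A uniform bound.}
Let $Z$ run on after time $\vs$. Since $[0,\vs]\subset[0,1]\cup[1,\vs+1]$, the Markov property and \eqref{eq:lyap} give
\begin{equation}\label{eq:occ}
\E_{\eta,p}\int_0^\vs w(Z_s)\dif s\le\int_0^1\cP_sw\,\dif s+\E_{\eta,p}\int_0^\vs\cP_1w(Z_s)\dif s\le C\cW(p).
\end{equation}
Hence $|U|\le C\cW$.

\smallskip\noindent\emph{Step 2: Contraction.}
Put $\Pi_\eta\phi(p)=\E_{\eta,p}\phi(P_\vs)$ and $[\phi]=\sup_p|\phi(p)-\phi(0)|/\cW(p)$. We claim that, for some $L>0$ and all measurable $\phi$,
\begin{equation}\label{eq:contr}
[\Pi_L\phi]\le\tfrac12[\phi].
\end{equation}
It suffices to show that $[\Pi_L\phi]\le\frac12$ when $|\phi|\le\cW$. By \eqref{eq:lyap} with $\kappa=1$, the function $h(\eta,p)=\Pi_\eta\phi(p)$ satisfies $|h|\le2\e^{-\eta}\cW+C_0$. So there is $R$ such that $|h(L,p)-h(L,0)|\le\frac12\cW(p)$ for $|p|\ge R$ and $L\ge3$.

Let $\tilde h$ be $h$ truncated at $\pm C_0$ and extended by zero outside $\HH$. The Markov property at time $T$ and \eqref{eq:MW} give
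\[
|h(L,p)-\cP_T\tilde h(L,p)|\le(2+C_0)\,\E_{L,p}\big[\e^{-\eta_{T\wedge\vs}}\cW(P_{T\wedge\vs})\big]\le(2+C_0)\,\e^{CT-L}\cW(p).
\]
For $|p|\le R$, Lemma~\ref{lem:gauss} now yields
\[
|h(L,p)-h(L,0)|\le CC_0RT^{-1/2}+2(2+C_0)\e^{CT-L}\cW(p).
\]
Choosing first $T$ and then $L$ large proves \eqref{eq:contr}.

\smallskip\noindent\emph{Step 3: The limit at infinity.}
Stop the process at level $r>0$ and use translation invariance in $\eta$. Since $|S(r+\cdot,\cdot)|\le\e^{-\kappa r}w$, estimate \eqref{eq:occ} gives
\[
|U(r+\eta,\cdot)-\Pi_\eta U(r,\cdot)|\le C\e^{-\kappa r}\cW\qquad(\eta>0).
\]
Thus $[U(r+L,\cdot)]\le\frac12[U(r,\cdot)]+C\e^{-\kappa r}$, and so $[U(r,\cdot)]\le C\e^{-\kappa'r}$ for some $\kappa'\in(0,\kappa]$. The same display at $p=0$ then gives $|U(r+\eta,0)-U(r,0)|\le C\e^{-\kappa'r}$ for all $\eta>0$. So $U_\infty=\lim_{r\to\infty}U(r,0)$ exists, and $|U-U_\infty|\le C\e^{-\kappa'\eta}\cW$.

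When $S=0$, this argument applies to every measurable $g$ with $|g|\le\cW$. Hence the law of $P_\vs$ converges as $\eta\to\infty$, in $\cW$-weighted total variation, to a probability measure $\pi_G$ independent of $p$. In that case
\begin{equation}\label{eq:pi}
U_\infty=\int g\,\dif\pi_G .
\end{equation}

\smallskip\noindent\emph{Step 4: The equation, the boundary values and uniqueness.}
Let $Q\Subset\HH$ be a ball. From a compact subset of $Q$, the probability of leaving $Q$ before time $s$ is $o(s)$. By the strong Markov property, $s^{-1}(\cP_s(1_QU)-U)\to-S$ locally uniformly in $Q$. Pairing with a test function and passing to the adjoint semigroup gives $\cM U=-S$ in distributions. By (H), $U$ is smooth.

Next start $Z$ at $(0,p^0)\in\p_-\HH$. Then $\E\eta_s\le Cs^2$ and $\operatorname{Var}\eta_s\ge cs^3$, so $\liminf_{s\to0}\PP(\eta_s<0)\ge\frac12$. By Blumenthal's law, $\eta_s$ is almost surely negative at arbitrarily small times. Drive all solutions of \eqref{eq:Z} by one Brownian motion. As the starting point tends to $(0,p^0)$ within $\HH$, we get $\vs\to0$ and $P_\vs\to p^0$ almost surely. Since $g^2\le\cW$, \eqref{eq:lyap} gives $\E g(P_\vs)\to g(p^0)$. By \eqref{eq:occ}, for each $s\le1$ the source term is at most
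\[
\int_0^s\cP_rw\,\dif r+C\,\E[\cW(P_s);\vs>s],
\]
whose upper limit is at most $Cs^{1/10}$. So $U\to g(p^0)$.

For uniqueness, apply It\^o's formula to a solution up to time $\vs\wedge T$. Localization is justified because $\E\sup_{s\le T}\e^{\theta''|P_s|^2}<\infty$ for small $\theta''$. By the Cauchy--Schwarz inequality, the term on $\{\vs>T\}$ is $O(\PP(\vs>T)^{1/2})$, which tends to zero.

\smallskip\noindent\emph{Step 5: The velocity gradient.}
Fix $\eta_0>0$, and put $r=\min(1,\eta_0/2)$ and $b=U-U_\infty$. Let $\chi(\eta)$ be a smooth cutoff supported in $|\eta-\eta_0|<r$, with $\chi(\eta_0)=1$ and $|\chi'|\le C/r$. Then $\cM(\chi b)=-\chi S+p_1\chi'b$. As $\eta\ge r$ on the support,
\[
|\chi b|+r|\cM(\chi b)|\le C\e^{-\kappa'\eta_0+\theta_1|p|^2}.
\]
Dynkin's formula for the free process reads $\chi b=\cP_r(\chi b)-\int_0^r\cP_s\cM(\chi b)\dif s$. By \eqref{eq:g2}, $|\nabla_pb(\eta_0,p)|\le Cr^{-1/2}\e^{-\kappa'\eta_0+\theta|p|^2}$.
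\end{proof}

Now let $G=G(y)$ depend smoothly on $y$ in a closed ball of $\R^{d-1}$, and let the data depend on $\omega=(t,y)$, with $t\ge0$. Denote by $\sK_\beta$ the class of smooth functions $S(\omega,\eta,p)$, $\eta>0$, such that for each multi-index $\a$ and each $\theta>0$ there are $C,\kappa>0$ with
\[
|\p_\omega^\a S|\le C\e^{\theta t}w_\beta^{\kappa,\theta}.
\]
This class is stable under $\p_\omega$, and under multiplication by polynomials in $(\eta,p)$ with coefficients smooth in $y$. Call $b$ a \emph{layer} if $b\in\sK_0$, $\nabla_pb\in\sK_{1/2}$, and $b$ is jointly continuous up to $\p_-\HH$.

\begin{proposition}\label{prop:par}
If $g(\omega,p)$ is tempered and $S\in\sK_{3/5}$, then $\cG(g,S)=U_\infty(\omega)+b$, where $U_\infty$ is tempered and $b$ is a layer.
\end{proposition}

\begin{proof}
Define candidates for the derivatives of $U=\cG(g,S)$ recursively, by
\[
U^\a:=\cG\Big(\p^\a g,\ \p^\a S-\sum_{0\ne\a'\le\a}\binom{\a}{\a'}(\p^{\a'}G)p\cdot\nabla_pU^{\a-\a'}\Big).
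\]
Since $\frac12\le\frac35$, Proposition~\ref{prop:milne} applies at each stage. By induction, for each $\theta>0$ the function $U^\a$ satisfies \eqref{eq:mest} with some $\kappa'>0$ and a constant $C\e^{\theta t}$. By (H), all its derivatives in $(\eta,p)$ are locally bounded in $(\omega,\eta,p)$.

Fix $k$ and $\omega$. For $|h|\le1$ consider $\sum_{|\a|\le k}U^\a(\omega)h^\a/\a!$. By the recursion, this function solves \eqref{eq:milne} with parameter $\omega+h$, up to errors $O(|h|^{k+1}\e^{\theta'|p|^2})$ in the boundary value and $O(|h|^{k+1}w_{3/5}^{\kappa,\theta'})$ in the source. Here $\theta'>0$ is arbitrary and $\kappa$ depends on it. By uniqueness and \eqref{eq:mest}, it differs from $U(\omega+h)$ by $O(|h|^{k+1})$, locally uniformly in $(\omega,p)$. The same holds for the limits at $\eta=\infty$.

By the converse of Taylor's theorem, $U$ and $U_\infty$ are smooth in $\omega$, with derivatives $U^\a$ and $U^\a_\infty$. All mixed derivatives of $U$ are locally bounded, so $U$ is jointly smooth. Joint continuity at $\p_-\HH$ follows from continuity for fixed $\omega$ and the bound on $\nabla_\omega U$.
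\end{proof}

\subsection{The extrapolation length}

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
(i) Locally on $\p D$, choose a smooth orthogonal matrix $O$ with first row $-(\sigma^*\nn)^*/|\sigma^*\nn|$, and let $K=O\sigma^{-1}$. Then $P=KV^y$ solves \eqref{eq:Z} with $G=K\g K^{-1}$, and $P_1=-\nn\cdot V^y/|\sigma^*\nn|$. So $\pi_y$ is the image of $\pi_G$ under $K^{-1}$. Smoothness of $\mm$ follows from \eqref{eq:pi} and Proposition~\ref{prop:par}.

(ii) If $\g^*\nn=\lambda\nn$, then $\nn\cdot V^y$ is a scalar Ornstein--Uhlenbeck process with friction $\lambda$ and stationary variance $\nn\cdot M\nn$. By scaling, $\ell=\ell_*\lambda^{-1}\sqrt{\nn\cdot M\nn}=\ell_*\sqrt{\nn\cdot N\nn}$.

(iii) Take $O$ to be a rotation, so that $G=I+\fb J$ and $|q|=(1+\fb^2)^{-1/2}$. Put $\hat q=q/|q|$ and $z=\eta/|q|+\hat q\cdot p$. Then $z_s$ is a standard Brownian motion, and $z_s\ge\hat q\cdot P_s$ up to time $\vs$, with equality at $\vs$. Also
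\[
\ell=-|q|\int\hat q\cdot p\,\pi_G(\dif p).
\]
We must bound the integral below. Constants in the rest of this proof do not depend on $\fb$.

Take $\cW=\e^{|p|^2/2}$. Then $\cM(\e^{-z}\cW)=\e^{-z}\cW\,(\frac32-\hat q\cdot p-\frac12|p|^2)$ and $\cM\e^{-z}=\frac12\e^{-z}$. Since $z\ge-|p|$ on $\HH$, the proof of Lemma~\ref{lem:lyap} applies to $\e^{-z}(\cW-C_1)+C_2$. It gives
\begin{equation}\label{eq:magn}
\E_{\eta,0}\Big[\e^{-z_\vs}\cW(P_\vs)+\int_0^\vs\e^{-z_s}\cW(P_s)\dif s\Big]\le C,\qquad\text{so that}\quad\int\e^{|p|^2/4}\dif\pi_G\le C.
\end{equation}

Let $h=2\pi/|\fb|\le1$. The process $Y_s=\e^{\fb Js}P_s$ solves $\dif Y=-Y\dif s+\dif\tilde W$ for a Brownian motion $\tilde W$. Hence
\[
o_s:=\sup_{s\le r\le s+2h}(|z_r-z_s|+|Y_r-Y_s|)\quad\text{satisfies}\quad\E[\e^{o_s}o_s^4\mid\mathcal F_s]\le Ch^2\cW(P_s).
\]
Suppose $\vs\ge2h$. For some $r\in[\vs-h,\vs]$ we have $\e^{-\fb Jr}Y_\vs=|P_\vs|\hat q$. Then $|P_\vs|\le\hat q\cdot P_r+|Y_\vs-Y_r|\le z_r+|Y_\vs-Y_r|$. Therefore $0\le|P_\vs|-z_\vs\le2o_s$ for all $s\in[\vs-2h,\vs-h]$, and
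\[
h\,\e^{-z_\vs}(|P_\vs|-z_\vs)^4\,1_{\{\vs\ge2h\}}\le16\int_0^\vs\e^{-z_s}\e^{o_s}o_s^4\,\dif s.
\]
Take expectations, use \eqref{eq:magn}, and let $\eta\to\infty$. This gives $\int\e^{-\hat q\cdot p}(|p|-\hat q\cdot p)^4\dif\pi_G\le Ch$. By H\"older's inequality, $\int(|p|-\hat q\cdot p)\dif\pi_G\le Ch^{1/4}$.

It remains to show that $\int|p|\dif\pi_G$ stays away from zero. Direct computation shows that $\cM$ annihilates $\e^{-2z}(|p+2G^{-1}\hat q|^2-1)$, which tends to zero as $\eta\to\infty$. By uniqueness and \eqref{eq:pi},
\[
\int\e^{-2\hat q\cdot p}\big(|p+2G^{-1}\hat q|^2-1\big)\pi_G(\dif p)=0.
\]
If $\int|p|\dif\pi_G\to0$ along a sequence $|\fb|\to\infty$, then by \eqref{eq:magn} this integral would tend to $-1$. This contradiction proves (iii).
\end{proof}

\section{Construction of the expansion and of a barrier}\label{sec:con}

\subsection{Interior terms}

On polynomials in $v$, graded by degree, $\sL_0$ is block triangular with diagonal blocks $-\g v\cdot\nabla_v$. By (A1) these are invertible in every positive degree. So for each polynomial $h$ there is a unique polynomial $\cR h$ with
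\[
\sL_0\cR h=\av h-h,\qquad\av{\cR h}=0.
\]
The operator $\cR$ is smooth in $x$ and preserves parity in $v$, while $\sL_1$ reverses parity. For $\phi=\phi(x)$ we have $\av{\sL_1\phi}=0$ and
\begin{equation}\label{eq:hom}
\cR\sL_1\phi=\g^{-1}v\cdot\nabla\phi,\qquad\av{\sL_1\cR\sL_1\phi}=B\cdot\nabla\phi+\g^{-1}M:\nabla^2\phi=\bar\sL\phi .
\end{equation}
The last equality uses $\g^{-1}M+M\g^{-*}=aa^*$.

With $u_{-1}=u_{-2}=0$, we seek
\[
u_k=\bar u_k(t,x)+\tilde u_k,\qquad\tilde u_k:=\cR(\sL_1u_{k-1}+\p_tu_{k-2}),
\]
subject to
\begin{equation}\label{eq:hier}
\sL_0u_k+\sL_1u_{k-1}+\p_tu_{k-2}=-f1_{\{k=2\}}.
\end{equation}
Only the averages of these equations remain to be imposed. They hold automatically for $k=0,1$. By \eqref{eq:hom}, the average of equation number $k+2$ is
\begin{equation}\label{eq:ubar}
(\p_t+\bar\sL)\bar u_k=-f1_{\{k=0\}}-f_k,\qquad f_k:=\av{\sL_1\cR(\sL_1\tilde u_k+\p_tu_{k-1})}.
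\end{equation}
Both $\tilde u_k$ and $f_k$ depend only on $\bar u_0,\dots,\bar u_{k-1}$. Clearly $f_0=0$, and $f_1=0$ by parity.

\subsection{Boundary layers}

For small $\rho_0$, the distance $\rho(x)$ and the nearest boundary point $y(x)$ are smooth coordinates on $\{\rho\le2\rho_0\}$. The eikonal equation there reads $|\sigma^*\nabla\rho|=1$. Cover $\p D$ by finitely many coordinate balls, with a subordinate partition of unity $(\chi_i)$. Above each ball, choose a smooth orthogonal matrix $O(x)$ with first row $(\sigma^*\nabla\rho)^*$. Put
\[
K=O\sigma^{-1},\qquad G=K\g K^{-1},\qquad p=K(x)v,\qquad\eta=\rho(x)/\d.
\]
Then $p_1=v\cdot\nabla\rho$ and $\sigma\sigma^*:\nabla_v^2=\Delta_p$. In the variables $(t,y,\eta,p)$,
\begin{equation}\label{eq:coord}
\begin{aligned}
\d^2(\p_t+\sL^\eps)={}&p_1\p_\eta+\tfrac12\Delta_p-G(y,\d\eta)p\cdot\nabla_p\\
&+\d\big[\mathsf a(y,\d\eta,p)\cdot\nabla_y+\mathsf c(y,\d\eta,p)\cdot\nabla_p\big]+\d^2\p_t .
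\end{aligned}
\end{equation}
Here $\mathsf a=(v\cdot\nabla)y$ and $\mathsf c=KF+((v\cdot\nabla)K)v$ are polynomials in $p$ with smooth coefficients. Taylor's formula in $\d$ gives, for each $l\ge0$,
\begin{equation}\label{eq:taylor}
\d^2(\p_t+\sL^\eps)=\cM+\sum_{j=1}^l\d^j\cM_j+\d^{l+1}\cM^\d_{l+1},
\end{equation}
where $\cM$ is the operator of Section~\ref{sec:half} with $G=G(y,0)$.

The operators $\cM_j$ and $\cM^\d_j$ are of first order in $(t,y,p)$ and contain no $\p_\eta$. The coefficients of $\cM_j$ are polynomials in $(\eta,p)$, smooth in $y$. Those of $\cM_j^\d$ are polynomially bounded, uniformly for $\d\le1$ and $\d\eta\le2\rho_0$. In particular,
\begin{equation}\label{eq:closed}
\cM_j\ \text{maps layers into}\ \sK_{1/2}\subset\sK_{3/5}.
\end{equation}

We now define all terms by induction on $k$. Suppose that $\bar u_j$ and the layers $b_j^i$ are known for $j<k$. In chart $i$, Proposition~\ref{prop:par} and \eqref{eq:closed} allow us to write
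\begin{equation}\label{eq:rec}
\cG\Big(\chi_i\big(g1_{\{k=0\}}-\tilde u_k|_{\p D}\big),\ \sum_{j=1}^k\cM_jb^i_{k-j}\Big)=c_k^i(t,y)+b_k^i,
\end{equation}
with $c_k^i$ tempered and $b_k^i$ a layer. Both vanish for $y\notin\operatorname{supp}\chi_i$. Let $\bar u_k$ be the solution of \eqref{eq:ubar} given by (S), with boundary value $\sum_ic_k^i$. Finally, fix a smooth cutoff $\chi$ equal to $1$ on $[0,\rho_0]$ and supported in $[0,2\rho_0)$, and put
\[
b_k(t,x,\eta,v)=\chi(\rho(x))\sum_ib_k^i\big(t,y(x),\eta,K_i(x)v\big),\qquad
u^{(n)}=\sum_{k=0}^n\d^k\big(u_k+b_k|_{\eta=\rho/\d}\big).
\]

Formula \eqref{eq:u0} follows from \eqref{eq:pi}. If $g$ does not depend on $v$, then $b_0=0$ and $\bar u_0=g$ on $\p D$. In that case \eqref{eq:pi} and \eqref{eq:hom} give
\begin{equation}\label{eq:u1}
u_1=\bar u_1+\g^{-1}v\cdot\nabla\bar u_0,\qquad(\p_t+\bar\sL)\bar u_1=0,\qquad\bar u_1|_{\p D}=-\mm\cdot\nabla\bar u_0 .
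\end{equation}

From now on $\eta$ stands for $\rho(x)/\d$ on all of $D$.

\begin{lemma}\label{lem:res}
Let $n\ge2$. The function $u^{(n)}$ is smooth for $x\in D$, and tends to $g$ at every boundary point with $v\cdot\nn\ge0$. For every $\theta>0$, uniformly in $\d\le1$,
\begin{equation}\label{eq:res}
|u^{(n)}|\le C\e^{\theta(t+|v|^2)},\qquad
|(\p_t+\sL^\eps)u^{(n)}+f|\le C\d^{n-1}(1+\eta^{-1/2})\e^{\theta(t+|v|^2)}.
\end{equation}
\end{lemma}

\begin{proof}
On $\p D$, the condition $v\cdot\nn\ge0$ means $p_1\le0$. Summing \eqref{eq:rec} over $i$ gives $\bar u_k+b_k=g1_{\{k=0\}}-\tilde u_k$ there, which is the boundary condition.

By \eqref{eq:hier}, the interior terms leave the residual $\d^{n-1}(\sL_1u_n+\p_tu_{n-1})+\d^n\p_tu_n$. By \eqref{eq:taylor} and \eqref{eq:rec},
\[
(\p_t+\sL^\eps)\sum_{k=0}^n\d^kb_k^i=\d^{n-1}\sum_{k=0}^n\cM^\d_{n-k+1}b_k^i .
\]
Both expressions obey \eqref{eq:res}. The cutoff adds the terms $\d^{k-1}\chi'(\rho)p_1b_k^i$. These are supported where $\eta\ge\rho_0/\d$, so they are exponentially small.
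\end{proof}

\subsection{The barrier}

The residual in \eqref{eq:res} may be unbounded at the wall. We dominate it with one more layer, whose source is more singular. Fix a small $\theta>0$ and put
\[
\cE=\e^{\theta|v|^2},\qquad\cV=\cE+\eta^{-3/5}.
\]
By (A1), $\d^2\sL^\eps\cE\le C-\cE$. We shall use two elementary inequalities, valid for $c>0$ and $j\ge1$:
\begin{equation}\label{eq:young}
\eta^{-1/2}\cE^{1/12}\le c\,\eta^{-3/5}+C_c\,\cE^{1/2},\qquad\d\,\cE^{1/(2j)}\le\d^{1/2}(1+\d^j\cE).
\end{equation}

\begin{lemma}\label{lem:bar}
For each $\phi\in C^\infty(\bar D)$ and $\d\le1$ there is a smooth function $\Phi$ on $D\times\R^d$ such that, with $C$ independent of $\d$,
\[
|\Phi-\phi-\d^3\cE|\le C\d^{1/2}(1+\d^3\cE),\qquad\sL^\eps\Phi\le\bar\sL\phi+C\d-\tfrac\d2\cV.
\]
\end{lemma}

\begin{proof}
Let $\Theta^i$ be the layer part of $\cG(0,\chi_i\eta^{-3/5}\e^{-\eta})$, and let $\Theta=\chi(\rho)\sum_i\Theta^i$. By \eqref{eq:taylor} with $l=0$ and \eqref{eq:young},
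\[
\d^2\sL^\eps\Theta\le-\chi(\rho)\eta^{-3/5}\e^{-\eta}+C(1+\eta^{-1/2})\cE^{1/12}\le-\tfrac12\eta^{-3/5}+C\cE^{1/2}.
\]
Put $\phi_1=\cR\sL_1\phi$, $\phi_2=\cR\sL_1\phi_1$ and
\[
\Phi=\phi+\d\phi_1+\d^2\phi_2+\d^3(\cE+\Theta).
\]
By \eqref{eq:hom}, $\sL^\eps(\phi+\d\phi_1+\d^2\phi_2)=\bar\sL\phi+\d\sL_1\phi_2$. Hence
\[
\sL^\eps\Phi\le\bar\sL\phi+\d\big(C\cE^{1/2}-\cE-\tfrac12\eta^{-3/5}\big),
\]
which gives the second bound. The first follows from $|\Phi-\phi-\d^3\cE|\le C\d\cE^{1/6}$ and \eqref{eq:young}.
\end{proof}

\section{High frequencies of the exit time}\label{sec:hf}

To pass from smooth test functions to densities, we need regularity in time that is uniform in the mass. The exit time is finite for small $\eps$ by \eqref{eq:tail}, whose proof does not use this section.

\begin{lemma}\label{lem:hf}
Let $\cA\subset D\times\R^d$ be compact, $\a\in(0,1]$ and $j\ge1$. Then $|\E_{x,v}\e^{\ii\xi\tau^\eps}|\le C|\xi|^{-j}$ for $(x,v)\in\cA$, small $\eps$, and real $\xi$ with $|\xi|\ge\d^{-\a}$.
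\end{lemma}

\begin{proof}
Let $U=\E_{x,v}\e^{\ii\xi\tau^\eps}$, so that $|U|\le1$. As in Step 4 of Proposition~\ref{prop:milne}, $U$ is a smooth solution of $(\sL^\eps+\ii\xi)U=0$ in $D\times\R^d$. Let $\mu(x,v)$ be the density of $\mathcal N(0,M(x))$. For a ball $Q\Subset D$ put
\[
\|h\|_Q^2=\int_Q\int|h|^2\mu\,\dif v\,\dif x,\qquad\cD(Q)=\|U\|_Q+\d^{-1}\|\nabla_vU\|_Q .
\]
Write $U=\av U+\d h$. The Gaussian Poincar\'e inequality gives $\|h\|_Q\le C\cD(Q)$. Take concentric balls $Q\Subset Q'\Subset Q''\Subset D$.

\smallskip\noindent\emph{Step 1: An energy estimate.}
We have $\sL^\eps|U|^2=\d^{-2}|\sigma^*\nabla_vU|^2$. Test this with $\varphi(x)\mu$, where $0\le\varphi\in C_c^\infty(Q')$ equals $1$ on $Q$. This is legitimate, by a cutoff in $v$, because $U$ is bounded. Since $\sL_0^*\mu=0$,
\[
\d^{-2}\iint\varphi|\sigma^*\nabla_vU|^2\mu=\d^{-1}\iint|U|^2r\mu,\qquad r:=\mu^{-1}\sL_1^*(\varphi\mu).
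\]
In particular $\cD(Q)^2\le C\d^{-1}$ for every ball $Q\Subset D$. The function $r$ is an odd cubic polynomial in $v$, so on the right we may replace $|U|^2$ by $|U|^2-|\av U|^2$. This difference is at most $\d|h|(|U|+|\av U|)$ in modulus. Split the integral at $|v|=|\log\d|$. For every $k$ we obtain
\begin{equation}\label{eq:cacc}
\cD(Q)^2\le C\,\cD(Q')\big(|\log\d|^3\|U\|_{Q'}+\d^k\big).
\end{equation}

\smallskip\noindent\emph{Step 2: The velocity average.}
Integrating the equation in $v$ against $\mu$ and against $\d v\mu$ gives
\[
\ii\xi\av U=-\av{\sL_1h},\qquad M\nabla\av U=-\av{v\sL_0h}-\d\av{v\sL_1h}-\ii\xi\d^2\av{vh}.
\]
Let $\varphi\in C_c^\infty(Q'')$ equal $1$ on $Q'$. Let $\cO$ denote any function of $x$ with $L^2$ norm at most $C\cD(Q'')$. Integrating by parts in $v$, and taking the $x$-derivatives outside the averages, we get
\[
\ii\xi\varphi\av U=\cO+\operatorname{div}\cO,\qquad\nabla(\varphi\av U)=(1+|\xi|\d^2)\cO+\d\operatorname{div}\cO .
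\]
Take Fourier transforms in $x$. Use the first identity at frequencies below $|\xi|^{1/2}+\d|\xi|$, and the second at higher frequencies. Together with the bound on $h$, this yields
\begin{equation}\label{eq:aver}
\|U\|_{Q'}\le C(|\xi|^{-1/2}+\d)\,\cD(Q'').
\end{equation}

\smallskip\noindent\emph{Step 3: Iteration.}
By \eqref{eq:cacc} and \eqref{eq:aver}, $\cD(Q)^2\le C\d^{\a/4}\cD(Q'')^2+C\d^{k-1}$. Iterating over finitely many nested balls gives $\|U\|_Q\le C_k\d^k$ for every $k$.

Let $(x,v)\in\cA$, and let $Q$ be a ball of fixed radius centered at $x$. The function $(s,x',v')\mapsto\e^{\ii\xi\d^2s}U(x+\d x',v')$ is annihilated by
\[
\p_s+v'\cdot\nabla_{x'}+\sL_0(x+\d x')+\d F(x+\d x')\cdot\nabla_{v'} .
\]
These operators satisfy (H) uniformly on a unit neighborhood of $(0,0,v)$. Estimating $\p_s^j$ at that point gives $|\xi\d^2|^j|U(x,v)|\le C\d^{-d/2}\|U\|_Q$. Taking $k\ge2j+d/2$ proves the lemma.
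\end{proof}

\section{Proofs of the main results}\label{sec:pf}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We may assume that $\theta$ is small. Apply Lemma~\ref{lem:bar} to $\phi=1+3\E_x\bar\tau$, for which $\bar\sL\phi=-3$. With $c_0=1/\max\phi$ and $\d$ small,
\[
\tfrac12(1+\d^3\cE)\le\Phi\le C\cE,\qquad(\sL^\eps+c_0)\Phi\le-\tfrac\d4\cV.
\]
Let $\tau_j$ be the minimum of $j$ and the exit time from $\{\rho>1/j,\ |v|<j\}$, so that $\tau_j\uparrow\tau^\eps$. It\^o's formula gives
\begin{equation}\label{eq:super}
\E\big[\e^{c_0\tau_j}\Phi(X^\eps_{\tau_j},V^\eps_{\tau_j})\big]+\frac\d4\,\E\int_0^{\tau_j}\e^{c_0t}\cV(X^\eps_t,V^\eps_t)\dif t\le C\cE(v).
\end{equation}
In particular,
\begin{equation}\label{eq:tail}
\E_{x,v}\,\e^{c_0\tau^\eps}\le C\cE(v).
\end{equation}

Use \eqref{eq:res} with a sufficiently small exponent, together with \eqref{eq:young}. This gives
\[
|u^{(n+3)}|^2\le C\e^{c_0t}\cE,\qquad|(\p_t+\sL^\eps)u^{(n+3)}+f|\le C\d^{n+2}\e^{c_0t}\cV.
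\]
Apply It\^o's formula to $u^{(n+3)}$ up to time $\tau_j$. For fixed $\d$, the stopped values are bounded in $L^2$ by \eqref{eq:super}. The velocity at time $\tau^\eps$ satisfies $V^\eps\cdot\nn\ge0$, so by Lemma~\ref{lem:res} they converge to $g(\tau^\eps,X^\eps_{\tau^\eps},V^\eps_{\tau^\eps})$. Letting $j\to\infty$ and using \eqref{eq:super} again, we find
\[
|u^\eps(x,v)-u^{(n+3)}(0,x,v)|\le C\d^{n+1}\cE(v).
\]
The last three terms of $u^{(n+3)}$ obey the same bound, and \eqref{eq:main} follows.

The barrier does not involve the data. Each bound on $u_k$ and $b_k$ used above comes from finitely many applications of (S) and \eqref{eq:mest}. These estimates are linear and involve finitely many derivatives of $f$ and $g$. This proves the statement about the constants.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:den}}]
Let $\hat\fp^\eps(\xi)=\E_{x,v}\e^{\ii\xi\tau^\eps}$. Let $\hat\fp_k(\xi)$ be $u_k(0,x,v)$ for $f=0$, $g=\e^{\ii\xi t}$. On $\cA$ the layers are exponentially small, so
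\begin{equation}\label{eq:four}
\Big|\hat\fp^\eps(\xi)-\sum_{k=0}^n\d^k\hat\fp_k(\xi)\Big|\le C\d^{n+1}(1+|\xi|)^{m_n}.
\end{equation}
By induction on $k$, the $\hat\fp_k$ are continuous and locally bounded in $\xi$, uniformly on $\cA$.

We shall use the following fact twice; it is proved by taking an $n$-th finite difference. If $|\sum_{k\le n}a_k\d^k|\le A+A'\d^{n+1}$ for $\d=h,2h,\dots,(n+1)h$, then
\begin{equation}\label{eq:diff}
|a_n|\le C_n(Ah^{-n}+A'h).
\end{equation}
For large $|\xi|$, take $h=|\xi|^{-l}$ and use Lemma~\ref{lem:hf} with $\a=1/l$. Then $|\hat\fp_n(\xi)|\le C(|\xi|^{ln-j}+|\xi|^{m_n-l})$ for all $l,j$. So each $\hat\fp_n$ decays faster than any power.

Now let $\a=1/(m_{n+1}+2)$. Use \eqref{eq:four} at order $n+1$ for $|\xi|\le\d^{-\a}$, and Lemma~\ref{lem:hf} for $|\xi|>\d^{-\a}$. We get
\[
\int_\R(1+|\xi|)\Big|\hat\fp^\eps-\sum_{k=0}^n\d^k\hat\fp_k\Big|\dif\xi\le C\d^{n+1}.
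\]
Fourier inversion gives the density $\fp^\eps$, the functions $\fp_k$, and the $L^\infty$ estimate. The $\fp_k$ vanish for $t<0$, since $\fp^\eps$ does. By \eqref{eq:u0}, $\fp_0$ is the density of $\bar\tau$.

The same bound shows that $\fp^\eps$ is Lipschitz uniformly in $\eps$. With \eqref{eq:tail}, this gives $\fp^\eps(t)^2\le C\int_t^\infty\fp^\eps\le C\e^{-c_0t}$. For large $t$, apply \eqref{eq:diff} to the $L^\infty$ estimate with $h=\e^{-c_0t/(2n+2)}$. It follows that $|\fp_n(t)|\le Ch$. So the remainder of order $n+1$ is at most $C\min(\d^{n+2},\e^{-ct})$, and its $L^1$ norm is $O(\d^{n+2}|\log\d|)$. Adding back $\d^{n+1}\fp_{n+1}$ gives the $L^1$ estimate.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:rate}}]
\emph{Step 1: An approximate eigenfunction.}
Repeat the construction of Section~\ref{sec:con} for functions independent of $t$, with $f=g=0$ and $\bar u_0=\psi$. Replace $\p_t$ by multiplication by the formal series $\sum_j\lambda_j\d^j$. Then $\tilde u_k$ and \eqref{eq:rec} involve only $\lambda_0,\dots,\lambda_{k-2}$, and $f_k$ involves only $\lambda_0,\dots,\lambda_{k-1}$. Equation \eqref{eq:ubar} becomes
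\[
(\bar\sL+\lambda_0)\bar u_k=-\lambda_k\psi-\sum_{j=1}^{k-1}\lambda_j\bar u_{k-j}-f_k,\qquad\bar u_k|_{\p D}=\sum_ic_k^i\qquad(k\ge1).
\]
Since $\int\psi\psi^*=1$, the Fredholm alternative determines $\lambda_k$. It also determines a smooth $\bar u_k$ with $\int\bar u_k\psi^*=0$. For $k=1$ we have $f_1=0$ and boundary value $-\ell\,\p_\nn\psi$. Green's formula with $\psi^*$ gives the stated value of $\lambda_1$.

Fix $n\ge4$, and put $\Psi=u^{(n)}$, $\Lambda=\sum_{k\le n}\lambda_k\d^k$ and $s=\d^{n-3}$. As in Lemma~\ref{lem:res}, $\Psi$ vanishes at boundary points with $v\cdot\nn\ge0$. For small $\d$,
\begin{equation}\label{eq:quasi}
|(\sL^\eps+\Lambda)\Psi|\le C\d^{n-1}\cV\le\tfrac{s\d}8\cV,\qquad|\Psi-\psi|\le C\d\,\cE^{1/(2n)}.
\end{equation}

\smallskip\noindent\emph{Step 2: Sub- and supersolutions.}
Choose a smooth $\phi\ge1$ that equals $2-A\rho^2$ near $\p D$. If $A$ is large, then $(\bar\sL+\lambda_0+1)\phi\le-2$ near $\p D$. Hence $(\bar\sL+\lambda_0+1)\phi\le C_1\psi-2$ on $\bar D$ for some $C_1$. Let $\Phi$ be given by Lemma~\ref{lem:bar}. For small $\d$ we have $\Phi\ge\frac12(1+\d^3\cE)$ and, for $0\le\lambda\le\lambda_0+1$,
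\begin{equation}\label{eq:bar2}
(\sL^\eps+\lambda)\Phi\le C_1\psi-1-\tfrac\d3\cV\le C_1\Psi-\tfrac\d4\cV.
\end{equation}
Combining \eqref{eq:quasi} and \eqref{eq:bar2} gives
\begin{equation}\label{eq:subsup}
(\sL^\eps+\Lambda-C_1s)(\Psi+s\Phi)\le0\le(\sL^\eps+\Lambda+C_1s)(\Psi-s\Phi).
\end{equation}
By \eqref{eq:young} with $j=n$, we also have
\begin{equation}\label{eq:close}
|\Psi-\psi|\le C\d^{1/2}+\tfrac s2\Phi.
\end{equation}

We claim that $h:=\Psi+\frac s2\Phi\ge0$. By \eqref{eq:close}, $h\ge-1$ everywhere, and $h>0$ where $C_1\psi\ge1$. In the region $\{C_1\psi<1\}$, estimates \eqref{eq:quasi} and \eqref{eq:bar2} give $(\sL^\eps+\Lambda)\Phi\le0$ and $(\sL^\eps+\Lambda)h\le0$. By the first inequality, the exit time $\tau'$ from this region satisfies $\E\e^{\Lambda\tau'}<\infty$. By the second, $\e^{\Lambda t}h(X_t^\eps,V_t^\eps)$ is a local supermartingale on $[0,\tau')$. It is bounded below by $-\e^{\Lambda\tau'}$, and its lower limit at $\tau'$ is nonnegative. Fatou's lemma proves the claim.

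\smallskip\noindent\emph{Step 3: The survival probability.}
We now have $\Psi+s\Phi\ge s/4$. By \eqref{eq:close}, $\Psi-s\Phi\le C$, and its upper limit at the exit time is nonpositive. So \eqref{eq:subsup}, It\^o's formula and Fatou's lemma give
\[
C^{-1}(\Psi-s\Phi)(x,v)\,\e^{-(\Lambda+C_1s)t}\le\PP_{x,v}(\tau^\eps>t)\le\frac4s(\Psi+s\Phi)(x,v)\,\e^{-(\Lambda-C_1s)t}.
\]
On $\cA$, $\Psi-s\Phi$ converges uniformly to $\psi>0$. Hence both limits in the theorem lie within $C_1\d^{n-3}$ of $\Lambda$. Since $n$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:shift}}]
Take $f=0$. Extend $\bar u_0,\bar u_1$ across $\p D$ by a linear extension operator that preserves smoothness. Let $\hat u$ be the tempered solution of $(\p_t+\bar\sL)\hat u=0$ in $D^\eps$ with $\hat u(t,\Xi^\eps(y))=g(t,y)$ for $y\in\p D$. Put $r[g]=\hat u-\bar u_0-\d\bar u_1$.

By \eqref{eq:u1} and Taylor's formula, $r[g]=O(\d^2\e^{\theta t})$ on $\p D^\eps$. The smooth functions $(\p_t+\bar\sL)\bar u_k$, $k=0,1$, vanish on $D$, so they are $O(\d^2\e^{\theta t})$ on $D^\eps$. The exit times from $D^\eps$ have a uniformly bounded exponential moment. For small $\theta$, It\^o's formula therefore gives
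\begin{equation}\label{eq:r}
|r[g]|\le C\d^2\e^{\theta t}\quad\text{in }D^\eps.
\end{equation}
Expanding at $\hat x=x+\d\g^{-1}(x)v$, we obtain
\begin{equation}\label{eq:hat}
\hat u(0,\hat x)=u_0(0,x,v)+\d u_1(0,x,v)+O(\d^2).
\end{equation}
Together with \eqref{eq:main}, this proves the first claim.

For the second, let $g\in C_c^\infty(\R)$ depend on $t$ only, with $|g|\le1$. We show that \eqref{eq:hat} is uniform in $g$. The constant in \eqref{eq:r}, and the bounds on $\bar u_0,\bar u_1$, are controlled by some $C_b^m$ norm of the datum. Write $g=(1-\p_t)^mg_1$, using $(1-\p_t)^{-1}h(t)=\int_0^\infty\e^{-s}h(t+s)\dif s$. Then $\|g_1\|_{C_b^m}\le C$.

The maps $g\mapsto\bar u_0,\bar u_1,r[g]$ commute with $\p_t$. Their values are annihilated by $\p_t+\bar\sL$ on a fixed neighborhood of $x$. Apply the interior estimates in (S) to the three functions associated with $g_1$. We get $|r[g](0,\hat x)|\le C\d^2$, and $C^2$ bounds near $x$ for the functions $\bar u_0,\bar u_1$ associated with $g$, with constants independent of $g$. So \eqref{eq:hat} is uniform in $g$.

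By uniqueness of asymptotic expansions, $u_k(0,x,v)=\int g\,\fp_k$. Theorem~\ref{thm:den} with $n=1$ now gives $|\E g(\tau^\eps)-\E g(\hat\tau^\eps)|\le C\eps$. Taking the supremum over $g$ gives the total variation bound.
\end{proof}

\end{document}
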